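\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\ax}{Axis}
\DeclareMathOperator{\ch}{Char}
\DeclareMathOperator{\rk}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{The power alternative in one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{One-relator groups, power alternative, ascending HNN-extensions, Baumslag--Solitar groups}
\subjclass{20F05 (primary), 20E06, 20E08, 20F65 (secondary)}

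\begin{document}

\begin{abstract}
We prove that a one-relator group satisfies Wise's power alternative if and only if it has no Baumslag--Solitar subgroup $BS(m,n)$ with $|m|\neq|n|$. In particular, Wise's question has a positive answer for all automatic and all CAT(0) one-relator groups. We obtain a similar characterisation for ascending HNN-extensions of free groups. We also construct a finitely presented torsion-free group that satisfies the power alternative with no uniform exponent, answering a question of Hagen, Martin and Sartori.
\end{abstract}

\maketitle

\section{Introduction}

A group $G$ satisfies the \emph{power alternative} if for all $a,b\in G$ there is $n\in\N=\{1,2,\dots\}$ such that $a^n$ and $b^n$ either commute or freely generate a free group of rank $2$. Wise \cite[Question~2.7]{Bes} asked whether this is true in CAT(0) groups and in automatic groups. The alternative holds in hyperbolic groups, right-angled Artin groups \cite{Bau}, mapping class groups \cite{Kob}, two-dimensional Artin groups of hyperbolic type \cite{Mar} and free-by-cyclic groups \cite{HMS}. On the other hand, Leary and Minasyan \cite[Example~9.4]{LM} found a CAT(0) group in which it fails.

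In this paper we settle the problem for \emph{one-relator groups}
\[
G=\langle x_1,\dots,x_k\mid W=1\rangle .
\]
This class contains the Baumslag--Solitar groups $BS(m,n)=\langle y,x\mid xy^mx^{-1}=y^n\rangle$, $m,n\in\Z\setminus\{0\}$, and these violate the power alternative when $|m|\neq|n|$. Let us call $y\in G$ \emph{balanced in $G$} if $y$ has finite order, or if every equality $xy^px^{-1}=y^q$, with $x\in G$ and $p,q\in\Z$, forces $|p|=|q|$. A group is \emph{balanced} if all of its elements are.

\begin{thm}\label{thm:main}
For a one-relator group $G$ the following are equivalent:
\begin{enumerate}[label=\rm(\roman*)]
\item $G$ satisfies the power alternative;
\item $G$ is balanced;
\item $G$ has no subgroup isomorphic to $BS(m,n)$ with $|m|\neq|n|$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:Wise}
Every one-relator group satisfying a polynomial isoperimetric inequality satisfies the power alternative. In particular, this applies to all automatic and all CAT(0) one-relator groups.
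\end{cor}

\begin{rem}
As far as we know, the power alternative was previously available only for those one-relator groups that fall under general results. These include the hyperbolic, the virtually special and the free-by-cyclic ones, the groups obtained from them by the combination theorems of Hagen, Martin and Sartori \cite{HMS}, and the mapping tori treated in \cite{ABKSV}. A recent preprint \cite{OAI} proves Gersten's conjecture that one-relator groups with no Baumslag--Solitar subgroups at all are hyperbolic. That statement does not cover groups containing $\Z^2$, and we do not use it. Such groups can be far from non-positively curved: the groups of Gardam and Woodhouse \cite{GW} satisfy (iii) but are neither automatic nor CAT(0).
\end{rem}

Theorem~\ref{thm:main} follows from a statement about individual pairs of elements, which is valid in every one-relator group.

\begin{thm}\label{thm:pairs}
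Let $G$ be a one-relator group and let $a,b\in G$ be balanced in $G$. Then there is $n\in\N$ such that at least one of the following holds:
\begin{enumerate}[label=\rm(\alph*)]
\item $a^n$ and $b^n$ commute;
\item $a^n$ and $b^n$ freely generate a free group of rank $2$;
\item $a^n$ and $b^n$ lie in a subgroup isomorphic to $BS(1,d)$, where $|d|\ge2$.
\end{enumerate}
\end{thm}

Our method comes from the work of Minasyan and Valiunas \cite{MV} on right-angled Artin subgroups of one-relator groups. They descend the Magnus--Moldavanskii hierarchy until the given elements have no common fixed vertex in the Bass--Serre tree. They then sort the elements by their isometry types and play ping-pong with their powers, using a theorem of Bagherzadeh \cite{Bagh} to control fixed subtrees. In \cite{MV} the elements satisfy commutation relations, which line up their axes and fixed subtrees. For an arbitrary pair $a,b$ there are no such relations, and two new difficulties appear.

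First, higher and higher powers of $a$ might fix longer and longer parts of a ray in the axis of $b$, with no single power fixing the whole ray. This is what happens for Wise's anti-tori \cite{Wise}. In \cite{HMS} it is excluded by assuming that stabilisers of long segments eventually stop decreasing, but that assumption fails already for strictly ascending HNN-extensions of free groups, many of which are one-relator groups. We show that Bagherzadeh's theorem excludes this behaviour whenever $a$ is balanced (Lemma~\ref{lem:ray}).

Second, $a$ and $b$ may fix a common end of the tree. In this case they have powers in an ascending HNN-extension of a finitely generated free group, and we need the next result.

\begin{thm}\label{thm:asc}
Let $M$ be an ascending HNN-extension of a finitely generated free group. Then for all $a,b\in M$ there is $n\in\N$ such that one of the conclusions {\rm(a)--(c)} of Theorem~\ref{thm:pairs} holds.
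\end{thm}

For automorphisms this is proved in \cite{HMS}, and we use that result. For non-surjective endomorphisms we play ping-pong on a second tree, obtained as a direct limit of the expanding immersions of Mutanguha \cite{Mut}. A theorem of Linton \cite{Lin2} then allows us to remove the restriction on the rank.

\begin{cor}\label{cor:asc}
An ascending HNN-extension of a free group of arbitrary rank satisfies the power alternative if and only if it has no subgroup isomorphic to $BS(1,d)$ with $|d|\ge 2$.
\end{cor}

The power alternative is said to be \emph{uniform} if the exponent $n$ can be chosen independently of $a$ and $b$. We do not prove uniformity in Theorem~\ref{thm:main} (see Question~\ref{q:uniform}). Hagen, Martin and Sartori \cite[Section~1.3]{HMS} ask whether there is a finitely presented (torsion-free) group for which the two versions differ. The same analysis of actions on trees answers this.

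\begin{thm}\label{thm:nonuniform}
There is a finitely presented torsion-free group that satisfies the power alternative but not the uniform power alternative.
\end{thm}

Section~\ref{sec:prelims} collects the background and the results that we quote. In Section~\ref{sec:rays} we reduce the study of pairs to vertex stabilisers and ascending HNN-extensions. Theorem~\ref{thm:asc} and Corollary~\ref{cor:asc} are proved in Section~\ref{sec:asc}, and Theorems~\ref{thm:main} and~\ref{thm:pairs} in Section~\ref{sec:main}. Section~\ref{sec:examples} contains the proof of Theorem~\ref{thm:nonuniform}, together with some examples and questions.

\section{Preliminaries}\label{sec:prelims}

\subsection{Powers}
If one of the conclusions (a)--(c) holds for $a^k$ and $b^l$, where $k,l\neq0$, then it holds for $a^{|kl|}$ and $b^{|kl|}$. We will therefore freely replace $a$ and $b$ by non-zero powers, and conjugate them simultaneously. If one of them has finite order then (a) holds. A power of a balanced element is balanced, and a balanced element stays balanced in any subgroup containing it.

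\begin{lemma}\label{lem:PA->bal}
A group satisfying the power alternative is balanced.
\end{lemma}

\begin{proof}
Suppose that $xy^px^{-1}=y^q$, where $y$ has infinite order and $|p|\neq|q|$. For every $n\in\N$ we have $x^n(y^n)^{p^n}x^{-n}=(y^n)^{q^n}$. Hence $x^n$ and $y^n$ do not commute and are not free generators.
\end{proof}

We use the Ping-Pong Lemma in the following form. Suppose that elements $a,b$ of infinite order act on a set with disjoint non-empty subsets $\Omega_a,\Omega_b$, and that
\begin{equation}\label{eq:pp}
a^k\,\Omega_b\subseteq\Omega_a \quad\text{and}\quad b^k\,\Omega_a\subseteq\Omega_b \quad\text{for all but finitely many } k\in\Z.
\end{equation}
Then $a^n$ and $b^n$ freely generate a free group for all large $n$.

\subsection{Group actions on trees}
Let $G$ act on a simplicial tree $\cT$ without inversions. We write $G_v$ and $G_e$ for the stabilisers of a vertex $v$ and an edge $e$, and $\|g\|$ for the translation length of $g$. For $g\in G$ of infinite order, set
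\[
\ch(g)=\ax(g)\ \text{ if $g$ is hyperbolic},\qquad \ch(g)=\bigcup_{n\in\N}\fix(g^n)\ \text{ if $g$ is elliptic}.
\]
This is a $g$-invariant subtree. The next lemma is essentially contained in \cite[Section~3.2]{HMS}; compare also the proof of \cite[Proposition~3.1]{MV}.

\begin{lemma}\label{lem:trichotomy}
Let $a,b\in G$ have infinite order. Then at least one of the following holds:
\begin{enumerate}[label=\rm(\roman*)]
\item some powers of $a$ and $b$ freely generate a free group of rank $2$;
\item some non-trivial powers of $a$ and $b$ fix a common vertex;
\item after possibly swapping $a$ and $b$, the element $b$ is hyperbolic and $\ch(a)$ contains a ray of $\ax(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ have infinite order. Each component of $\cT\setminus\ch(g)$ is attached to $\ch(g)$ by a single edge, and no non-trivial power of $g$ fixes this edge. So $\langle g\rangle$ permutes the components freely. Consequently, if $\Omega$ is a finite union of half-trees disjoint from $\ch(g)$, then $g^k\Omega\cap\Omega=\varnothing$ for all but finitely many $k$. Here a half-tree is the vertex set of a component of the complement of an open edge.

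If $\ch(a)\cap\ch(b)=\varnothing$, take an edge separating these subtrees. The two half-trees $\Omega_a$ and $\Omega_b$ that it defines, meeting $\ch(a)$ and $\ch(b)$ respectively, satisfy \eqref{eq:pp}. So (i) holds.

Now suppose that $S=\ch(a)\cap\ch(b)$ is non-empty. If both elements are elliptic then (ii) holds, so assume that $b$ is hyperbolic. If $S$ is unbounded then (iii) holds. Otherwise let $\Omega_a$ be the set of vertices whose projection to $\ax(b)$ lies in $S$, and let $\Omega_b$ be the set of all other vertices. Then $\Omega_b$ is a union of two half-trees disjoint from $\ch(a)$, and $b^k\Omega_a\subseteq\Omega_b$ as soon as $\|b^k\|>\operatorname{diam}(S)$. Thus \eqref{eq:pp} is satisfied and (i) holds.
\end{proof}

\subsection{One-relator groups}\label{ssec:1rel}
The following definition records what we need to know about splittings of one-relator groups. Trivial groups count as cyclic.

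\begin{defn}\label{def:adm}
An action of $G$ on $\cT$ is \emph{admissible} if
\begin{enumerate}[label=\rm(A\arabic*)]
\item there is $r\in\N$ such that the pointwise stabiliser of every segment of positive length is free of rank at most $r$;
\item $G_e\cap G_{ge}$ is cyclic whenever $e$ is an edge at a vertex $v$ and $g\in G_v\setminus G_e$.
\end{enumerate}
\end{defn}

By Linton's version \cite[Section~1.2]{Lin1} of the hierarchy of Magnus, Moldavanskii and Masters, every one-relator group $G$ has a chain of one-relator subgroups
\begin{equation}\label{eq:hier}
G_0\leqslant G_1\leqslant\dots\leqslant G_s=G .
\end{equation}
Here $G_0$ is finite cyclic, and $G_i$ is an HNN-extension of $G_{i-1}$ with associated subgroups $A_i$ and $B_i$, each of which is a Magnus subgroup for some one-relator presentation of $G_{i-1}$. In particular, $A_i$ and $B_i$ are free of finite rank.

\begin{prop}\label{prop:adm}
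If $s\geq1$ then the action of $G_s$ on the Bass--Serre tree of its splitting over $G_{s-1}$ is admissible.
\end{prop}

\begin{proof}
Bagherzadeh \cite[Theorem~B]{Bagh} proved that if $A$ is a Magnus subgroup of a one-relator group and $g\notin A$ then $A\cap gAg^{-1}$ is cyclic. This is (A2); cf.\ \cite[Proposition~2.5]{MV}.

Orient the edges of the tree using the stable letter. If a segment is not coherently oriented then it contains two consecutive edges that lie in the same orbit under the stabiliser of their common vertex. So its stabiliser is cyclic by (A2). Up to conjugacy, the stabilisers of coherently oriented segments of length $n\geq1$ form the family denoted by $\mathcal A_n^\psi$ in \cite[Section~1.3]{Lin1}. Linton proves that the sum of the numbers $\rk(H)-1$, over the classes of non-cyclic subgroups $H$ in this family, is at most $\max\{0,\rk(A_s)-1\}$. Hence (A1) holds with $r=\max\{1,\rk(A_s)\}$.
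\end{proof}

\subsection{Ascending HNN-extensions}
For an injective endomorphism $\varphi$ of a free group $F$, the corresponding \emph{ascending HNN-extension} is
\begin{equation}\label{eq:asc}
M=\langle F,t\mid tht^{-1}=\varphi(h),\ h\in F\rangle .
\end{equation}
It is torsion-free, and each of its elements has the form $t^{-i}ht^j$, with $h\in F$ and $i,j\geq0$. We quote three results.

\begin{thm}[{\cite[Section~1.4]{HMS}}]\label{thm:HMS}
The power alternative holds in $F\rtimes\Z$ if $F$ is free of finite rank. It also holds in any finitely generated group that is hyperbolic relative to finitely many subgroups satisfying the power alternative.
\end{thm}

\begin{thm}[{\cite[Theorem~1.1]{Lin2}}]\label{thm:Linton}
Every finitely generated non-free subgroup of an ascending HNN-extension of a free group is hyperbolic relative to finitely many subgroups, each isomorphic to an ascending HNN-extension of a finitely generated free group.
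\end{thm}

\begin{thm}[{\cite[Summary in the Overview]{Mut}}]\label{thm:Mut}
Let $F$ be free of finite rank at least $2$ and let $\varphi\colon F\to F$ be injective but not surjective. Then $F$ acts minimally on a simplicial tree $Y$, with trivial edge stabilisers, so that every vertex stabiliser is trivial or a proper free factor of $F$. Moreover, there is an injective map $f\colon Y\to Y$, sending vertices to vertices and edges to edge paths, such that $f(hy)=\varphi(h)f(y)$ for all $h\in F$, $y\in Y$, and such that for every edge $e$ the length of $f^n(e)$ is unbounded as $n\to\infty$.
\end{thm}

\section{Fixing a ray}\label{sec:rays}

Throughout this section $G$ is a group with an admissible action on a tree $\cT$.

\begin{lemma}\label{lem:ray}
Let $a\in G$ be a balanced elliptic element of infinite order and let $b\in G$ be hyperbolic. If $\ch(a)$ contains a ray $R\subseteq\ax(b)$ then some non-trivial power of $a$ fixes $R$ pointwise.
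\end{lemma}

\begin{proof}
Say that $g\in G$ is \emph{commensurable with $a$} if $g^k=a^l$ for some $k,l\neq0$, and in this case set $\mu(g)=|l/k|$. This is well defined, and $\mu(g^m)=|m|\,\mu(g)$ for $m\neq0$. If also $xg^{k'}x^{-1}=a^{l'}$, with $x\in G$ and $k',l'\neq0$, then $xa^{lk'}x^{-1}=a^{l'k}$. Since $a$ is balanced, we conclude that
\begin{equation}\label{eq:mu}
\mu(g)=\mu(g')\ \text{ whenever $g,g'$ are conjugate and both are commensurable with $a$.}
\end{equation}

Let $e_1,e_2,\dots$ be the consecutive edges of $R$. After inverting $b$ if necessary, we have $be_i=e_{i+\ell}$ for all $i$, where $\ell=\|b\|$. The group $G_{e_i}$ is free and contains a non-trivial power of $a$. So its elements that are commensurable with $a$, together with $1$, form a maximal cyclic subgroup $C_i=\langle c_i\rangle$ of $G_{e_i}$. Put
\[
D_i=C_i\cap C_{i+1}=C_i\cap G_{e_{i+1}}=\langle d_i\rangle,\qquad I=\{i\in\N\mid D_i\neq C_i\}.
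\]
Each $D_i$ contains a non-trivial power of $a$.

We claim that the subgroups $D_i$, $i\in I$, fall into finitely many conjugacy classes in $G$. It is enough to fix $m\in\{1,\dots,\ell\}$ and to consider the indices $i=m+j\ell\in I$. Set
\[
E=G_{e_m},\qquad E'=G_{e_m}\cap G_{e_{m+1}},\qquad y_i=b^{-j}c_ib^{j}.
\]
Then $\langle y_i\rangle$ is a maximal cyclic subgroup of $E$ and $\langle y_i\rangle\cap E'=b^{-j}D_ib^j$. Since $i\in I$, the element $y_i$ fixes the common vertex of $e_m$ and $e_{m+1}$ but moves $e_{m+1}$. By (A2), the subgroup
\[
E'\cap y_iE'y_i^{-1}\leqslant G_{e_{m+1}}\cap G_{y_ie_{m+1}}
\]
is cyclic. It contains the non-trivial group $\langle y_i\rangle\cap E'$, so it lies in $\langle y_i\rangle$. Therefore
\[
E'\cap y_iE'y_i^{-1}=b^{-j}D_ib^j .
\]
By (A1), $E'$ is a finitely generated subgroup of the free group $E$. Hence there are only finitely many double cosets $E'yE'\subseteq E$ with $E'\cap yE'y^{-1}\neq\{1\}$, because they correspond to components of a fibre product of finite graphs \cite{Sta}. The conjugacy class of $E'\cap yE'y^{-1}$ depends only on the double coset, so the claim follows.

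By the claim and \eqref{eq:mu}, the set $\{\mu(d_i)\mid i\in I\}$ is finite. So there is a non-trivial $z\in C_1$ such that $\mu(z)$ is an integer multiple of $\mu(d_i)$ for all $i\in I$. Let us show by induction that $z\in C_i$ for all $i$. Suppose that $z\in C_i$. If $i\notin I$ then $z\in D_i$. If $i\in I$, write $z=c_i^{p}$ and $d_i=c_i^{q}$. Then $|p/q|=\mu(z)/\mu(d_i)$ is an integer, so again $z\in D_i$. In both cases $z\in C_{i+1}$.

Thus $z$ fixes $R$ pointwise. As $z$ is commensurable with $a$, the lemma is proved.
\end{proof}

The next statement is an instance of a theorem of Takahasi \cite{Tak}.

\begin{lemma}\label{lem:rank}
The pointwise stabiliser $P$ of a ray in $\cT$ is free of finite rank.
\end{lemma}

\begin{proof}
Let $P_i$ be the pointwise stabiliser of the first $i$ edges, so that $P=\bigcap_iP_i$ and $\rk(P_i)\le r$. Represent $P_1$ by a rose, and let $\Gamma$ and $\Gamma_i$ be the covers corresponding to $P$ and $P_i$. Two distinct vertices of $\Gamma$ have distinct images in $\Gamma_i$ for all large $i$. Hence every finite connected subgraph of $\Gamma$ embeds in some $\Gamma_i$, and so has first Betti number at most $r$. It follows that $\rk(P)\le r$.
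\end{proof}

\begin{prop}\label{prop:reduction}
Let $a,b\in G$ be balanced elements of infinite order. Then some non-trivial powers of $a$ and $b$ freely generate a free group, or fix a common vertex of $\cT$, or lie in a subgroup isomorphic to an ascending HNN-extension of a finitely generated free group.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:trichotomy}, we can assume that $b$ is hyperbolic and that $\ch(a)$ contains a ray $R\subseteq\ax(b)$. Invert $b$ if necessary so that $R\subseteq bR$, and let $P$ be the pointwise stabiliser of $R$. Then $bPb^{-1}\leqslant P$. For $h\in P$ and $i,j\ge 0$, the element $b^{-i}hb^j$ shifts a subray of $R$ by $|j-i|\,\|b\|$, so it is trivial only if $i=j$ and $h=1$. Therefore $M=\langle P,b\rangle$ is an ascending HNN-extension of $P$, and $P$ is free of finite rank by Lemma~\ref{lem:rank}.

An element that fixes a subray of $R$ pointwise belongs to $b^{-k}Pb^k\leqslant M$ for some $k$. If $a$ is elliptic then a non-trivial power of $a$ lies in $P$, by Lemma~\ref{lem:ray}. If $a$ is hyperbolic then one of the elements $a^{\|b\|}b^{\pm\|a\|}$ fixes a subray of $R$ pointwise, whence $a^{\|b\|}\in M$.
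\end{proof}

\section{Powers in ascending HNN-extensions of free groups}\label{sec:asc}

Let $M$ be given by \eqref{eq:asc}. In the first two subsections we assume that $F$ has finite rank at least $2$, that $\varphi$ is not surjective, and that $f\colon Y\to Y$ is as in Theorem~\ref{thm:Mut}. We take $f$ to be linear on edges, and we also assume that
\begin{equation}\label{eq:expand}
d(f(x),f(y))\ge2\,d(x,y)\quad\text{for all }x,y\in Y .
\end{equation}
Since $f$ is injective and there are finitely many orbits of edges, \eqref{eq:expand} can always be achieved by replacing $\varphi$ and $f$ with their $m$-th powers, for some $m\in\N$. This replaces $M$ with its finite index subgroup $\langle F,t^m\rangle$.

\subsection{The limit tree}
Let $X$ be the quotient of $Y\times\{0,1,2,\dots\}$ by the identifications $(y,k)\sim(f(y),k+1)$. The formulas
\[
h\,(y,k)=(\varphi^k(h)\,y,\,k)\quad(h\in F),\qquad t\,(y,k)=(f(y),k)
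\]
define an action of $M$ on $X$, with $t^{-1}(y,k)=(y,k+1)$. The set $X$ is the increasing union of the trees $Y_k=Y\times\{k\}$, and we write $d_k$ for the metric on $Y_k$. The group $F$ acts on each $Y_k$ by isometries and with trivial edge stabilisers.

Any two points $x,y\in X$ are joined by a \emph{segment} $[x,y]$, namely the arc between them in any $Y_k$ containing both. Elements of $M$ map segments homeomorphically onto segments. A \emph{ray} in $X$ is the union of an increasing sequence of segments $[x,x_j]$ that is not contained in any segment. Two rays define the same \emph{end} if they share a ray. Let $\overline X$ be the union of $X$ with its set of ends. As in any tree, two distinct points of $\overline X$ are joined by a unique arc.

The convex hull $K$ of a finite subset of $\overline X$ with at least two points is a compact finite tree, whose points outside $X$ are leaves. Since no ray is contained in a segment, every $x\in\overline X\setminus K$ has a \emph{projection} to $K$: the unique point of $K\cap X$ at which an arc from $x$ first meets $K$. Points of $K$ project to themselves.

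A \emph{direction} at $p\in\overline X$ is an equivalence class of points of $\overline X\setminus\{p\}$, where $x$ and $y$ are equivalent if $p\notin[x,y]$. There is exactly one direction at an end.

Let $M^+=\{ht^l\mid h\in F,\ l\ge0\}$. An element $g=ht^l\in M^+$ maps each $Y_k$ continuously into itself. It is an isometry of $Y_k$ if $l=0$, and it multiplies all $d_k$-distances by at least $2$ if $l\ge1$. The invariant arcs in the next lemma are analogues of the eigenrays of \cite{GJLL}.

\begin{lemma}\label{lem:centre}
Every $g\in M^+\setminus\{1\}$ fixes a point $p\in\overline X$ with the following property. If a direction $\delta$ at $p$ is invariant under $g^m$, where $m\in\N$, then $g^m$ fixes an end $e\in\delta$ such that
\[
g^{mk}x\to e\quad\text{and}\quad g^{-mk}x\to p\quad\text{as }k\to\infty,
\]
uniformly for $x$ in compact subsets of the open arc $(p,e)$.
\end{lemma}

We call $p$ the \emph{centre} of $g$. A direction $\delta$ as above is called \emph{periodic}, and $e$ is its \emph{attracting end}.

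\begin{proof}
Write $g=ht^l$.

\smallskip\noindent\emph{Case 1: $g$ fixes a point $p\in X$.}
Suppose that $g'=g^m$ preserves a direction $\delta$ at $p$. Take $x\in\delta\cap X$ and choose $k$ with $p,x\in Y_k$. The segments $[p,x]$ and $g'[p,x]=[p,g'x]$ share a non-degenerate initial segment $J$. If $l=0$ then $g'\in F$ fixes $J$ pointwise, which is impossible because edge stabilisers are trivial. So $l\ge1$.

Choose $z\in J\setminus\{p\}$ so close to $p$ that $g'z\in J$. Since $d_k(p,g'z)\ge2d_k(p,z)$, we have $[p,z]\subsetneq[p,g'z]$. Thus $\bigcup_{j\ge0}[p,g'^jz]$ is a $g'$-invariant ray in $\delta\cup\{p\}$, of infinite length in $Y_k$. On this ray $g'$ at least doubles the distance from $p$, so its end $e$ has the required property.

\smallskip\noindent\emph{Case 2: $g$ fixes no point of $X$.}
We first find $x\in Y_0$ such that
\begin{equation}\label{eq:noback}
[x,gx]\cap[gx,g^2x]=\{gx\}.
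\end{equation}
If $l=0$, take any point on the axis of $g$ in $Y_0$. If $l\ge1$, let $\tau\colon Y_0\to gY_0$ be the closest point projection. The map $g^{-1}\circ\tau$ is a contraction of the complete metric space $Y_0$, so it has a fixed point $x$. Then $\tau(x)=gx$, so $[x,gx]$ meets $gY_0$ only at $gx$. As $[gx,g^2x]\subseteq gY_0$, we obtain \eqref{eq:noback}.

By \eqref{eq:noback}, the non-degenerate segments $g^j[x,gx]$, $j\in\Z$, concatenate without backtracking to a $g$-invariant line. If one half of this line were contained in a segment, then one of the sequences $(g^{j}x)_{j\ge0}$ and $(g^{-j}x)_{j\ge0}$ would converge in some $Y_k$. Its limit would be a fixed point of $g$. So both halves are rays. We take $p$ to be the end approached by $g^{-j}x$, and $e$ to be the other end.
\end{proof}

\begin{lemma}\label{lem:stab}
If $z$ is a point of $Y_0$ or an end of $X$, then its stabiliser $F_z$ in $F$ has rank less than $\rk(F)$.
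\end{lemma}

\begin{proof}
For $z\in Y_0$ this follows from Theorem~\ref{thm:Mut}. Let $z$ be an end and let $h\in F_z\setminus\{1\}$. If $h$ fixed a point $x\in Y_0$, it would preserve the ray from $x$ to $z$. It would then fix an initial segment of this ray in some $Y_k$, which is impossible. So $h$ is hyperbolic on $Y_0$. Moreover, $z$ is an end of its axis, since otherwise $h$ would fix the projection of $z$ to this axis.

Hence, if $F_z\neq\{1\}$, then $z$ is an end of $Y_0$, and the signed translation length towards $z$ is an injective homomorphism $F_z\to\Z$. Thus $\rk(F_z)\le1<\rk(F)$.
\end{proof}

\subsection{Ping-pong in the limit tree}

\begin{prop}\label{prop:pp}
Let $a,b\in M^+\setminus\{1\}$. If no non-trivial powers of $a$ and $b$ have a common fixed point in $\overline X$, then some powers of $a$ and $b$ freely generate a free group of rank $2$.
\end{prop}

\begin{proof}
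Let $p$ and $q$ be the centres of $a$ and $b$. By the assumption, $p\ne q$, and no centre or attracting end of $a$ is a centre or an attracting end of $b$.

We build finite sets $D_a\ni p$ and $D_b\ni q$ in two stages. Let $\delta_1$ be the direction at $p$ containing $q$, and let $\varepsilon_1$ be the direction at $q$ containing $p$. At the first stage, we add the attracting end of $\delta_1$ to $D_a$ if $\delta_1$ is periodic, and the attracting end of $\varepsilon_1$ to $D_b$ if $\varepsilon_1$ is periodic. At the second stage, if the end just added to $D_b$ lies in a periodic direction $\delta_2\neq\delta_1$ at $p$, we add the attracting end of $\delta_2$ to $D_a$. We do the same with the roles of $a$ and $b$ exchanged.

An end added to $D_a$ at the second stage is separated from $q$ by $p$, so it lies in $\varepsilon_1$. Likewise, an end added to $D_b$ at the second stage lies in $\delta_1$. Let $K$ be the convex hull of $D_a\cup D_b$. After replacing $a$ and $b$ by positive powers, we therefore have the following property, as well as its counterpart for $b$.
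\begin{itemize}
\item[($*$)] Each of the finitely many directions at $p$ that meet $K$ either is not periodic, or is $a$-invariant and has its attracting end in $D_a$.
\end{itemize}

The sets $D_a$ and $D_b$ are disjoint, so they have disjoint compact neighbourhoods $V_a$ and $V_b$ in $K$. Let $\pi\colon X\to K$ be the projection and set
\[
\Omega_a=\pi^{-1}(V_a),\qquad \Omega_b=\pi^{-1}(V_b).
\]
These sets are disjoint and non-empty, and we will verify \eqref{eq:pp}. A point $x\in\Omega_b$ lies in the same direction at $p$ as $\pi(x)\neq p$. By symmetry, it is therefore enough to fix a direction $\delta$ at $p$ that meets $K$, and to show that $a^k(\Omega_b\cap\delta)\subseteq\Omega_a$ when $|k|$ is large.

Suppose that $\delta$ is not periodic; in particular, $p\in X$. The directions $a^k\delta$, $k\in\Z$, are pairwise distinct, so $a^k\delta$ does not meet $K$ when $|k|$ is large. Then $\pi$ sends $a^k(\Omega_b\cap\delta)$ to the point $p\in V_a$.

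Now suppose that $\delta$ is $a$-invariant, with attracting end $e\in D_a$. The projection $\sigma$ to the arc $[p,e]\subseteq K$ commutes with $a$, and $\sigma=\sigma\circ\pi$ on $X$. The set $V_b\cap\delta$ is compact and does not contain $p$ or the leaf $e$. So $\sigma(\Omega_b\cap\delta)$ is contained in a compact subinterval $J$ of $(p,e)$. By Lemma~\ref{lem:centre}, when $|k|$ is large the interval $a^kJ$ lies in $V_a$ and contains no branch points of $K$. For such $k$ and all $x\in\Omega_b\cap\delta$ we get
\[
\pi(a^kx)=\sigma(a^kx)\in a^kJ\subseteq V_a,
\]
as required.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:asc} and Corollary~\ref{cor:asc}}

\begin{proof}[Proof of Theorem~\ref{thm:asc}]
We argue by induction on $\rk(F)$. If $\rk(F)\le1$ then $M$ is virtually abelian or isomorphic to $BS(1,d)$ with $|d|\ge2$. If $\varphi$ is surjective then Theorem~\ref{thm:HMS} applies. So assume that $\rk(F)\ge2$ and that $\varphi$ is not surjective. Since $a$ and $b$ have powers in any subgroup of finite index, we may also assume \eqref{eq:expand}.

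We can suppose that $a,b\neq1$. After inverting them if necessary and conjugating by a large power of $t$, we have $a=h_1t^{l_1}$ and $b=h_2t^{l_2}$ in $M^+$. If $l_1=l_2=0$ then $a,b\in F$, and (a) or (b) holds. So assume that $l_2>0$.

By Proposition~\ref{prop:pp} we can pass to positive powers and assume that $a$ and $b$ fix a point $z\in\overline X$. Passing to powers once more, we can arrange that $l_1\in\{0,l_2\}$. Conjugation by a positive power of $t$ preserves $M^+$, so we may also suppose that $z$ lies in $Y_0$ or is an end of $X$.

Now $a$ or $ab^{-1}$ belongs to $F$ and fixes $z$, whence $a,b\in\langle F_z,b\rangle$. Since $bFb^{-1}\leqslant F$ and $bz=z$, we have $bF_zb^{-1}\leqslant F_z$. As $l_2>0$, the subgroup $\langle F_z,b\rangle$ is an ascending HNN-extension of $F_z$. By Lemma~\ref{lem:stab}, the induction hypothesis applies to it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asc}]
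The condition is necessary by Lemma~\ref{lem:PA->bal}. Suppose that it holds and let $a,b\in M$. If $\langle a,b\rangle$ is free there is nothing to prove. Otherwise, by Theorem~\ref{thm:Linton}, this subgroup is hyperbolic relative to finitely many ascending HNN-extensions of finitely generated free groups. These satisfy the power alternative by Theorem~\ref{thm:asc}, because conclusion (c) is excluded. Hence so does $\langle a,b\rangle$, by Theorem~\ref{thm:HMS}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
We may assume that $a$ and $b$ have infinite order, so that $s\ge1$ in \eqref{eq:hier}, and we use induction on $s$. By Proposition~\ref{prop:adm}, we can apply Proposition~\ref{prop:reduction} to the splitting of $G$ over $G_{s-1}$. If some powers of $a$ and $b$ freely generate a free group then (b) holds. If some non-trivial powers fix a common vertex then, up to conjugation, they are balanced elements of $G_{s-1}$, and we use the induction hypothesis. In the remaining case we apply Theorem~\ref{thm:asc}.
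\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $BS(m,n)$ is not balanced when $|m|\neq|n|$. So (ii) implies (iii). It also follows that conclusion (c) of Theorem~\ref{thm:pairs} cannot occur in a balanced group, so (ii) implies (i). Lemma~\ref{lem:PA->bal} shows that (i) implies (ii).

The implication from (iii) to (ii) is a combination of known results. Suppose that $xy^px^{-1}=y^q$ in $G$, where $y$ has infinite order and $|p|\neq|q|$. Then $G$ is not hyperbolic, so it is torsion-free by Newman's Spelling Theorem \cite[Theorem~IV.5.5]{LS}. Hence it has cohomological dimension at most $2$ \cite{Lyn}. The finitely generated subgroup $\langle x,y\rangle$ commensurates the infinite cyclic group $\langle y\rangle$. By a theorem of Kropholler \cite[Theorem~C]{Kro}, it is the fundamental group of a finite graph of infinite cyclic groups. Finally, Levitt \cite[Proposition~7.5]{Lev} showed that if a group of this form is not balanced then it contains $BS(m,n)$ for some $m,n$ with $|m|\ne|n|$.
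\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Wise}]
One-relator groups with torsion are hyperbolic, and hence balanced. A torsion-free one-relator group has a finite aspherical presentation complex \cite{Lyn}. By a theorem of Gersten \cite{Ger} (see also \cite{GW}), a group with such a presentation complex and a polynomial isoperimetric inequality contains no $BS(m,n)$ with $|m|\neq|n|$. Now apply Theorem~\ref{thm:main}. The last statement holds because automatic groups and CAT(0) groups satisfy a quadratic isoperimetric inequality.
\end{proof}

Proposition~\ref{prop:reduction} and Theorem~\ref{thm:asc} also give a combination theorem. It applies, for example, to every splitting over infinite cyclic subgroups.

\begin{cor}
Let $G$ be a balanced group with an admissible action on a tree. If all vertex stabilisers satisfy the power alternative then so does $G$.
\end{cor}

\section{Some examples and questions}\label{sec:examples}

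\subsection{The power alternative need not be uniform}
We use an HNN-extension over a fibre product in the sense of Mihailova \cite{Mih}. Such extensions are a familiar device in the study of decision problems (cf.\ \cite{Mil}).

Let $Q$ be Thompson's group $T$ of piecewise linear homeomorphisms of the circle. It is finitely presented \cite{CFP} and contains rotations of order $2^k$ for all $k\in\N$.

\begin{lemma}\label{lem:Thompson}
For every $u\in Q$ there is $N\in\N$ such that $w=u^N$ satisfies $\mathrm C_Q(w^k)=\mathrm C_Q(w)$ for all $k\neq0$.
\end{lemma}

\begin{proof}
Elements of $Q$ have rational rotation numbers \cite{GS}, so some power $w=u^N$ has a fixed point $x$ on the circle. Suppose that $g\in Q$ commutes with $w^k$ and set $w'=gwg^{-1}$, so that $w'^k=w^k$. Then $x$ is a periodic point of $w'$. Since $w'$ preserves the orientation and has a fixed point, all of its periodic points are fixed, so $w'x=x$. Cutting the circle at $x$, we can regard $w$ and $w'$ as increasing piecewise linear homeomorphisms of a compact interval. The group of all such homeomorphisms is bi-orderable, and therefore has unique roots. Thus $w'=w$.
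\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonuniform}]
Let $\theta\colon F\to Q$ be an epimorphism, where $F$ is free of finite rank. Set $V=F\times F$ and $B=\{(x,y)\in V\mid\theta(x)=\theta(y)\}$. As $Q$ is finitely presented, $B$ is finitely generated \cite{Mih}. So the HNN-extension
\[
G=\langle V,t\mid tgt^{-1}=g,\ g\in B\rangle
\]
is finitely presented and torsion-free.

Given $n\in\N$, choose $x\in F$ such that $\theta(x)$ has finite order $k>n$, and let $a=(x,1)$. Then $a^n\notin B$, so $a^n$ and $t^n$ do not commute, by Britton's Lemma. But $a^{nk}\in B$ commutes with $t^n$, so $a^n$ and $t^n$ are not free generators either. Thus no exponent works for all pairs.

It remains to prove that $G$ satisfies the power alternative. Note that any direct product of free groups does: two elements commute unless their projections to some factor freely generate a free group of rank $2$. Let $\cT$ be the Bass--Serre tree of $G$ and let $\rho\colon G\to V$ be the retraction with $\rho(t)=1$. Then $\rho$ is injective on every vertex stabiliser. So an element $g$ fixing a vertex of an edge $e$ fixes $e$ if and only if $\rho(g)\in\rho(G_e)$. The subgroup $\rho(G_e)$ is conjugate to $B$ in $V$, whence
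\[
\rho(G_e)=\{(x,y)\in V\mid \theta(y)=q_e\theta(x)q_e^{-1}\}\quad\text{for some }q_e\in Q.
\]

We claim that every elliptic element $a\neq1$ has a non-trivial power fixing $\ch(a)$ pointwise. This is clear if $\ch(a)$ is a single vertex. Otherwise, after passing to a power, $a$ fixes an edge $e_0$. Then the image of $\rho(a)$ in $Q\times Q$ has the form $(w,q_{e_0}wq_{e_0}^{-1})$. By Lemma~\ref{lem:Thompson}, we can pass to a further power and assume that $\mathrm C_Q(w^k)=\mathrm C_Q(w)$ for all $k\neq0$. For any edge $e$ we have $\rho(a^k)\in\rho(G_e)$ if and only if $q_e^{-1}q_{e_0}\in\mathrm C_Q(w^k)$, and this condition is the same for all $k\neq0$. Applying this to the successive edges of a path starting with a vertex of $e_0$, we see that $\fix(a^k)=\fix(a)$ for all $k\neq 0$. This proves the claim.

Now let $a,b\in G\setminus\{1\}$. By Lemma~\ref{lem:trichotomy} and the claim, some non-trivial powers of $a$ and $b$ freely generate a free group, or fix a common vertex, or fix a common end $\xi$ of $\cT$. Vertex stabilisers are isomorphic to $F\times F$. For the stabiliser $G_\xi$ of an end, let $\beta\colon G_\xi\to\Z$ be the signed translation length towards $\xi$. The kernel of $\beta$ consists of elliptic elements, so $(\rho,\beta)$ embeds $G_\xi$ in $F\times F\times\Z$. In all cases the power alternative holds for $a$ and $b$.
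\end{proof}

\subsection{Pairs of elements in one-relator groups}
Neither conclusion (c) nor the assumption on $a$ and $b$ can be removed from Theorem~\ref{thm:pairs}.

\begin{ex}
Realise $BS(1,2)$ as a group of affine maps of the real line. The maps $x\mapsto2x$ and $x\mapsto2x+1$ are balanced, because they have non-zero images in the torsion-free abelianisation. They have distinct fixed points, so no non-trivial powers of them commute. The group is solvable, so (b) fails as well.

In $BS(2,3)=\langle a,t\mid ta^2t^{-1}=a^3\rangle$ we have $t^n(a^n)^{2^n}t^{-n}=(a^n)^{3^n}$ for all $n\in\N$. This excludes (a) and (b) for the pair $a,t$. It also excludes (c), because $(3/2)^n$ is not an integral power of an integer.
\end{ex}

The exponents produced by our proof depend on the pair of elements, most visibly through the diameter of $S$ in the proof of Lemma~\ref{lem:trichotomy}.

\begin{question}\label{q:uniform}
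Does every balanced one-relator group satisfy the uniform power alternative?
\end{question}

Theorem~\ref{thm:pairs} does not describe the pairs that involve an unbalanced element. Theorem~\ref{thm:asc} suggests the following.

\begin{question}
Let $a$ and $b$ be arbitrary elements of a one-relator group. Is there $n\in\N$ such that $\langle a^n,b^n\rangle$ is free or commensurates an infinite cyclic subgroup?
\end{question}

\end{document}
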